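\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\CA}{\mathsf{CA}}
\newcommand{\CAN}{\mathsf{CAN}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Upper bounds on covering arrays without the local lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sarkar and Colbourn bounded the asymptotic size of covering arrays over prime power alphabets by applying the Lov\'asz local lemma to the orbits of a sharply 2-transitive group.
Their theorem is proved here, for all of its parameters, from a single expectation: take twice as many columns as are wanted, count the uncovered interactions, and delete a column from each.
The local lemma, the analysis of dependence, and the enumeration of orbits are not needed.
The same argument gives their bound for arbitrary alphabets.
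Applied to random subspaces, it also shows that $\CAN(t,k,v)\le (t-1)(v^t-v)\log_v k+O(1)$ for fixed $t$ and a fixed prime power $v$.
For $t\ge3$ this improves a bound of Das and M\'esz\'aros.
\end{abstract}

\section{Introduction}

Fix integers $k\ge t\ge2$ and $v\ge 2$, and an alphabet $\Sigma$ with $v$ symbols.
In an array over $\Sigma$, an \emph{interaction} is a pair $(T,y)$ consisting of a set $T$ of $t$ columns and a word $y\in\Sigma^t$.
A row $x$ \emph{covers} $(T,y)$ if its restriction $x|_T$ to those columns, read from left to right, is $y$.
An $N\times k$ array in which every interaction is covered by some row is a \emph{covering array} $\CA(N;t,k,v)$, and $\CAN(t,k,v)$ is the least $N$ that admits one.
When the columns are the parameters of a system and the rows are tests, this is the fewest tests that try every joint setting of every $t$ parameters; see the survey \cite{Col04}.

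With $t$ and $v$ fixed, $\CAN(t,k,v)$ has order $\log k$, so the quantity to be estimated is
\[
d(t,v)=\limsup_{k\to\infty}\frac{\CAN(t,k,v)}{\log k}.
\]
Gargano, K\"orner, and Vaccaro \cite{GKV} determined it for $t=2$.
For general $t$, a union bound for a random array gives the Stein--Lov\'asz--Johnson bound $d(t,v)\le t/\log\frac{v^t}{v^t-1}$.
Godbole, Skipper, and Sunley \cite{GSS} lowered the numerator to $t-1$ by means of the Lov\'asz local lemma.
Franceti\'c and Stevens \cite{FS}, using entropy compression, and Sarkar and Colbourn \cite[Theorem~6]{SC}, using the local lemma and a cyclic group, then showed that
\begin{equation}\label{eq:cyclic}
d(t,v)\le\frac{v(t-1)}{\log\left(\frac{v^{t-1}}{v^{t-1}-1}\right)} .
\end{equation}
The main theorem of Sarkar and Colbourn \cite[Theorem~7]{SC} states that when $v$ is a prime power,
\begin{equation}\label{eq:main}
d(t,v)\le\frac{v(v-1)(t-1)}{\log\left(\frac{v^{t-1}}{v^{t-1}-v+1}\right)} .
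\end{equation}
Their proof sorts the interactions into orbits under a sharply 2-transitive group, counts the orbits of full length, forms a bad event for each set of $t$ columns by a union bound over these orbits, bounds the dependence among the bad events, and invokes the local lemma.

Later, Das and M\'esz\'aros \cite{DM} and Colbourn, Lanus, and Sarkar \cite{CLS} built covering arrays from random linear blocks of $v^t$ rows, again with the local lemma.
For prime powers $v$, the bound in \cite[Corollary~1.8]{DM} is
\begin{equation}\label{eq:DM}
d(t,v)\le\frac{(t-1)v^t}{\log\frac{1}{1-c_{t,v}}},\qquad\text{where }
c_{t,v}=\prod_{i=0}^{t-1}\frac{v^t-v^i}{v^t-1}.
\end{equation}
This is much stronger than \eqref{eq:main} for large $v$ and $t\ge 3$.
It does not imply \eqref{eq:main}, because it can be weaker for binary and ternary alphabets (Table~\ref{tab}).

We prove \eqref{eq:main} using only linearity of expectation and the existence of the field $\F_v$.
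Two changes make this possible.
First, we pay for uncovered interactions with columns.
The union bound needs fewer than one uncovered interaction on average, whereas $k$ spare columns pay for $k$ of them, and this factor of $k$ is exactly what the local lemma was used to gain.
Secondly, we treat each interaction on its own, so there is no need to collect interactions into orbits or into events indexed by sets of columns.
The second change also leads to a bound that is stronger than \eqref{eq:DM} when $t\ge3$.

The ingredients are known.
Our rows are those of \cite{SC}, and the development of rows under a group of symbols goes back at least to \cite{CCK}.
Deletion, also called expurgation or oversampling, is a classical form of alteration \cite[Chapter~3]{AS}.
Deng, Stinson, and Wei \cite{DSW} compare it with the local lemma for hash families and related arrays, and Roux's bound for $t=3$, $v=2$ (see \cite{Sloane}) already avoids the local lemma.
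Sarkar and Colbourn also use alteration, but they add rows, which leaves the coefficient of $\log k$ unchanged \cite[Theorem~3]{SC}.
The contribution here is to show that deleting columns yields all of \eqref{eq:main} in a few lines, and to derive the sharper bound of Theorem~\ref{thm:subspace}.

Throughout, logarithms are natural unless a base is shown, and $\one$ is the all-ones vector of the appropriate length.
A vector is \emph{constant} if all of its entries agree.

Section~\ref{sec:delete} proves \eqref{eq:main} and \eqref{eq:cyclic}; these proofs depend on nothing else in the paper.
Section~\ref{sec:finite} shows that nothing is lost for finite $k$ and discusses construction.
Section~\ref{sec:subspace} gives the sharper bound, and Section~\ref{sec:conclusion} poses two questions.

\section{Deleting columns from a partial array}\label{sec:delete}

\begin{thm}[Sarkar and Colbourn]\label{thm:main}
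Let $t\ge2$ be an integer and let $v$ be a prime power. Then
\[
d(t,v)\le\frac{v(v-1)(t-1)}{\log\left(\frac{v^{t-1}}{v^{t-1}-v+1}\right)} .
\]
\end{thm}

\begin{proof}
Put $p=1-v(v-1)/v^t$, and let $n$ be the least integer with $(2kv)^tp^n\le k$.
Choose $x_1,\dots,x_n\in\F_v^{2k}$ independently and uniformly, and take as rows the $v$ constant vectors and the $v(v-1)n$ vectors
\[
ax_i+b\one\qquad(a,b\in\F_v,\ a\ne0,\ 1\le i\le n).
\]

An interaction $(T,y)$ with $y$ constant is covered by a constant row.
If $y$ is not constant, then $y$ and $\one$ are linearly independent, so the $v(v-1)$ words $a^{-1}(y-b\one)$ are distinct.
The interaction is covered exactly when some $x_i|_T$ is one of these words, so it is uncovered with probability $p^n$.

There are at most $(2kv)^t$ interactions, so some choice of the $x_i$ leaves at most $(2kv)^tp^n\le k$ of them uncovered.
Delete one column from each of these.
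At least $k$ columns survive, and every interaction on them is covered.
Hence $\CAN(t,k,v)\le v(v-1)n+v$.
Since $n=(t-1)\log k/\log(1/p)+O(1)$ and $1/p=v^{t-1}/(v^{t-1}-v+1)$, the bound follows.
\end{proof}

The field is needed only to divide by $a$ and to see that the words are distinct.
With $a=1$, any alphabet will do.

\begin{thm}[Franceti\'c and Stevens; Sarkar and Colbourn]\label{thm:cyclic}
Inequality \eqref{eq:cyclic} holds for all integers $t,v\ge2$.
\end{thm}

\begin{proof}
Put $p=1-v/v^t$, and let $n$ be the least integer with $(2kv)^tp^n\le k$.
Choose $x_1,\dots,x_n\in\mathbb{Z}_v^{2k}$ independently and uniformly, and take the $vn$ rows $x_i+b\one$ with $b\in\mathbb{Z}_v$.
For every $y$ the $v$ words $y-b\one$ are distinct, so each interaction is uncovered with probability $p^n$.
Deleting columns as before gives $\CAN(t,k,v)\le vn$, where $n=(t-1)\log k/\log(1/p)+O(1)$.
\end{proof}

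\subsection{Finite bounds and construction}\label{sec:finite}

In this subsection $v$ is a prime power, $p=1-v(v-1)/v^t$, and $r=(v^{t-1}-1)/(v-1)$.
The proof in \cite{SC} produces a covering array with $v(v-1)n+v$ rows whenever $e\,t\binom{k}{t-1}rp^n<1$.
We took $2k$ columns above only for brevity.
With a better number of spare columns, deletion gives the same conclusion without the factor $t$.

\begin{thm}\label{thm:finite}
Let $k\ge t\ge2$. If $e\binom{k}{t-1}rp^n\le1$, then $\CAN(t,k,v)\le v(v-1)n+v$.
\end{thm}

\begin{proof}
Let $j=\lfloor (k-t+1)/(t-1)\rfloor$, and form the random array of Theorem~\ref{thm:main} with $K=k+j$ columns.
Call $T$ \emph{bad} if some $(T,y)$ is uncovered.
In that case the $v(v-1)$ distinct interactions $(T,ay+b\one)$ with $a\ne0$ are all uncovered.
The expected number of bad sets is therefore at most
\[
\binom Kt\frac{(v^t-v)p^n}{v(v-1)}=\binom Kt rp^n .
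\]
The choice of $j$ gives $K-t+1<(j+1)t$, and $j/(k-i)\le1/(t-1)$ for $0\le i\le t-2$. Hence
\[
\binom Kt<(j+1)\binom K{t-1}
=(j+1)\binom k{t-1}\prod_{i=0}^{t-2}\left(1+\frac j{k-i}\right)
<(j+1)\,e\binom k{t-1}.
\]
So the expectation is less than $j+1$, and some outcome has at most $j$ bad sets.
Delete a column from each.
\end{proof}

The proof of Theorem~\ref{thm:main} is also easy to derandomize.
Start with the constant rows.
The rows $ax+b\one$ of a random vector $x$ cover, on average, a fraction $1-p$ of the interactions not yet covered.
For fixed $t$ and $v$, fixing the entries of $x$ one at a time by conditional expectations finds a vector that does at least this well, in time polynomial in $k$.
This is the density algorithm with a group action \cite{BC,Col14}.
Thus that algorithm attains \eqref{eq:main} if it is run on $2k$ columns, halted once at most $k$ interactions remain, and followed by deletion.

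\section{Random subspaces}\label{sec:subspace}

In Theorem~\ref{thm:main}, each $x_i$ contributes the subspace spanned by $\one$ and $x_i$.
We now use $t-1$ random vectors in place of one.
Blocks of this form are those of Sherwood, Martirosyan, and Colbourn \cite{SMC}.
The analyses in \cite{CLS,DM} ask for a single block that covers every interaction on $T$; here different blocks may cover different interactions on $T$.
This viewpoint comes from Bishnoi, D'haeseleer, Gijswijt, and Potukuchi \cite{BDGP}, who use random subspaces to construct affine blocking sets.
They estimate the probability of a miss with Gaussian coefficients.
We use a slightly weaker estimate that follows from a union bound.

\begin{thm}\label{thm:subspace}
Let $k\ge t\ge2$ be integers and let $v$ be a prime power. Then
\[
\CAN(t,k,v)\le(v^t-v)\left\lceil(t-1)\log_vk+t\log_v(2v)\right\rceil+v,
\qquad\text{so}\qquad
d(t,v)\le\frac{(t-1)(v^t-v)}{\log v}.
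\]
\end{thm}

\begin{proof}
Let $n=\lceil(t-1)\log_vk+t\log_v(2v)\rceil$.
For $1\le i\le n$, let $W_i\subseteq\F_v^{2k}$ be spanned by $\one$ and $t-1$ uniformly random vectors, all chosen independently.
Take the vectors of $W_1\cup\dots\cup W_n$ as rows.
Every $W_i$ contains the $v$ constant vectors, so there are at most $(v^t-v)n+v$ rows, and $(T,y)$ is covered whenever $y$ is constant.

Suppose that $y$ is not constant.
If no vector of $W_i$ covers $(T,y)$, then $y$ lies outside the subspace $W_i|_T$ of $\F_v^t$.
Hence some $w\in\F_v^t$ is orthogonal to $W_i|_T$ and has $w\cdot y=1$.
The equations $w\cdot\one=0$ and $w\cdot y=1$ have $v^{t-2}$ solutions, all nonzero.
Each solution is orthogonal to the restrictions of all $t-1$ random vectors with probability $v^{-(t-1)}$.
So $W_i$ misses $(T,y)$ with probability at most $1/v$.

The expected number of uncovered interactions is therefore at most $(2kv)^tv^{-n}\le k$.
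Choose an outcome with at most $k$ of them, and delete one column from each.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{cc|rrr}
$t$ & $v$ & Theorem~\ref{thm:main} & Bound \eqref{eq:DM} & Theorem~\ref{thm:subspace}\\
\hline
3 & 2 & 13.9 & 23.8 & 17.3\\
3 & 3 & 47.7 & 53.0 & 43.7\\
3 & 4 & 115.6 & 99.0 & 86.6\\
6 & 3 & 3630 & 4377 & 3304\\
6 & 4 & 20450 & 17506 & 14759
\end{tabular}
\caption{Upper bounds on $d(t,v)$, rounded.}\label{tab}
\end{table}

For $t=2$, Theorems~\ref{thm:main} and~\ref{thm:subspace} give the same bound on $d(t,v)$.
Now let $t\ge3$.
Keeping the last two factors of $c_{t,v}$ and using $(1-v^{-t})^2>1-2v^{-t}\ge1-v^{-2}$, we get
\[
c_{t,v}\le\frac{(1-v^{-1})(1-v^{-2})}{(1-v^{-t})^2}<1-\frac1v .
\]
So Theorem~\ref{thm:subspace} is strictly stronger than \eqref{eq:DM}.

It is also strictly stronger than Theorem~\ref{thm:main} when $t,v\ge3$.
With $p$ and $r$ as in Section~\ref{sec:finite}, the ratio of the two bounds is $r\log(1/p)/\log v$, and
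\[
r\log\frac1p\le r\left(\frac1p-1\right)=1+\frac{v-2}{v^{t-1}-v+1}.
\]
For $v\ge4$ the right side is less than $5/4<\log4$.
For $v=3$ and $t\ge4$ it is at most $26/25<\log3$.
The remaining case $t=v=3$ appears in Table~\ref{tab}.

\section{Conclusion}\label{sec:conclusion}

The bounds \eqref{eq:cyclic} and \eqref{eq:main} require only the probability that one interaction is missed, together with a supply of spare columns.
The same two steps give Theorem~\ref{thm:subspace}, which improves on both \eqref{eq:main} and \eqref{eq:DM} for every $t\ge3$ and every prime power $v\ge3$.

We leave two questions open.
Does \eqref{eq:main} hold when $v$ is not a prime power?
And is there a constant $c<1$ such that $d(t,2)\le c(t-1)2^t$ for all large $t$?
Theorem~\ref{thm:subspace} gives the analogous statement for each prime power $v\ge3$, with $c=1/\log v$, but for $v=2$ this constant exceeds $1$.

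\end{document}
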